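# Evolutionary Γ-convergence of Fisher information gradient flows for the quantum drift-diffusion equation on arbitrary meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gradient flow of the discrete Fisher information in the discrete transport metric. Maas and Matthes introduced it as a finite-volume scheme for the fourth-order quantum drift-diffusion equation. We prove its evolutionary Γ-convergence on every sequence of admissible meshes of vanishing size, in every dimension. No regularity or isotropy of the meshes is assumed, and the limit may have vacuum. This follows from a general principle: on weighted graphs with short edges and bounded second moments, compact Γ-convergence of the Dirichlet forms implies convergence of the nonlinear fourth-order flows. The principle also covers homogenisation in random media.

## 1. Introduction

We are concerned with discrete approximations of the quantum drift-diffusion, or Derrida–Lebowitz–Speer–Spohn (DLSS), equation
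$$\partial_t\rho+4\,\mathrm{div}\Big(\rho\,\nabla\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big)=0\tag{1.1}$$
with no-flux boundary conditions. Gianazza, Savaré and Toscani [GST] showed that (1.1) is the Wasserstein gradient flow of the Fisher information.

The metric and the functional both have discrete counterparts [CHLZ, Ma, Mi], from which Maas and Matthes [MM] built a finite-volume scheme for (1.1). Its convergence has remained open even on Cartesian grids; see the discussion in [MS, §1]. For the linear Fokker–Planck equation, Forkert, Maas and Portinale [FMP] proved evolutionary Γ-convergence, in the sense of [SS], for the same discrete metric on regular meshes. They suggested higher-order and nonlinear equations as the next goal.

The main obstacle is compactness. For (1.1) it normally comes from the dissipation of entropy, which controls $\sqrt\rho$ in $H^2$ through Bochner's identity. An unstructured mesh has no such identity. In addition, (1.1) has no maximum principle and is singular at vacuum, and the discrete metrics need not converge to the Wasserstein distance [GKM].

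We show that the scheme nevertheless converges on all admissible meshes. In fact the geometry enters only through a second moment bound and the convergence of the *linear* Dirichlet forms.

The proof works with the chemical potential $p=-4\Delta u/u$, where $u=\sqrt\rho$. The discrete dissipation controls the negative part of $p$, while the positive part may concentrate. We show that the limit is a supersolution of $-4\Delta u=pu$. Truncating $p$ gives the opposite inequality for the single test function $u$, and together these force equality. The $H^2$ estimate is recovered only afterwards, in the continuum.

**Organisation of the paper.** Section 2 describes the gradient flows, and Section 3 contains the results and related work. The main theorem is proved in Section 4. It rests on a calculus for converging Dirichlet forms (Section 5) and on the convergence of slopes and fluxes (Section 6). Section 7 characterises the limit on convex domains.

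## 2. Discretisation of the gradient flow of the Fisher information

### 2.1. The DLSS equation as a Wasserstein gradient flow

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $\mathfrak m=\sigma\,dx$ a probability measure, with $\sigma=e^{-V}$ and $V$ bounded. Let $\mathbb A(x)$ be measurable, symmetric, bounded and uniformly positive definite. Integrals, densities and $L^q$-spaces refer to $\mathfrak m$ unless stated otherwise. Put
$$\Gamma(f,g)=\nabla f\cdot\mathbb A\nabla g,\qquad \mathbf E(f,g)=\int\Gamma(f,g),$$
with $\Gamma(f)=\Gamma(f,f)$, and similarly for other forms. For $u\in H^1(\Omega)$ we write $\Delta_{\mathfrak m}u\in L^1$ if there is an integrable function $\Delta_{\mathfrak m}u$ with $\mathbf E(u,\psi)=-\int\psi\,\Delta_{\mathfrak m}u$ for all $\psi\in H^1\cap L^\infty$. This includes the Neumann condition.

For a probability density $\rho$, the Fisher information, the action and its dual are
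$$\mathbf I(\rho)=4\mathbf E(\sqrt\rho),\qquad \mathbf A(\rho,\varphi)=\frac12\int\rho\,\Gamma(\varphi),\qquad \mathbf A^*(\rho,\eta)=\sup_{\varphi\in C_c^\infty(\mathbb R^d)}\{\eta(\varphi)-\mathbf A(\rho,\varphi)\}.$$
Let $\mathfrak F$ be the class of bounded Lipschitz functions on $[0,\infty)\times\mathbb R$ that vanish on $[0,\delta]\times\mathbb R$ for some $\delta>0$.

**Definition 2.1 (Slope).** A density $\rho=u^2$, $u\ge0$, is *regular* if
$$u\in H^1,\qquad\Delta_{\mathfrak m}u\in L^1,\qquad(\Delta_{\mathfrak m}u)^+\in L^2,\qquad F(u,p)\in H^1\ \text{ for all }F\in\mathfrak F,$$
where $p=-4\Delta_{\mathfrak m}u/u$ on $\{u>0\}$ and $p=0$ elsewhere. For a compact set $Q\subset(0,\infty)\times\mathbb R$, choose $F\in\mathfrak F$ with $F(s,t)=t$ on $Q$, and set $\nabla p=\nabla F(u,p)$ on $\{(u,p)\in Q\}$. By locality of Sobolev gradients this defines $\nabla p$ a.e. on $\{u>0\}$. The squared slope is $\mathbf D(\rho)=\int\rho\,\Gamma(p)$ if $\rho$ is regular, and $+\infty$ otherwise.

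**Definition 2.2 (Solutions).** A curve of probability densities $\rho\in C([0,T];L^1)$ *solves the DLSS equation* if $\sup_t\mathbf I(\rho_t)<\infty$, $\int_0^T\mathbf D(\rho_t)\,dt<\infty$, and
$$\int\rho_t\varphi-\int\rho_0\varphi=-\int_0^t\!\!\int\rho_s\,\Gamma(p_s,\varphi)\,ds\qquad\text{for all }t\text{ and all Lipschitz }\varphi.\tag{2.1}$$

For $\mathbb A=\mathrm{Id}$ and constant $V$ this is (1.1). The energy-dissipation inequality (EDI) reads
$$\mathbf I(\rho_t)+\int_0^t\Big(\mathbf A^*(\rho_s,\dot\rho_s)+\tfrac12\mathbf D(\rho_s)\Big)ds\le\mathbf I(\rho_0).\tag{2.2}$$

### 2.2. The discrete DLSS equation as a gradient flow

A *network* is a finite partition $\mathcal T$ of $\Omega$ into cells of positive measure, together with points $x_K\in\overline K$ and symmetric weights $w_{KL}\ge0$. The pairs with $w_{KL}>0$ are its edges, and the resulting graph is assumed connected. Elements of $\mathbb R^{\mathcal T}$ are identified with piecewise constant functions.

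On an edge $(K,L)$ write $\nabla f=f_L-f_K$ and $\bar f=\frac12(f_K+f_L)$. For a function $c$ on edges let $\langle c\rangle=\sum w_{KL}c_{KL}$, each edge being counted once. The discrete Dirichlet form is $\mathcal E_{\mathcal T}(f,g)=\langle\nabla f\,\nabla g\rangle$.

For a strictly positive probability density $r$, let $\theta=\nabla r/\nabla\log r$ be the logarithmic mean, so that $\min(r_K,r_L)\le\theta\le\bar r$. As in [FMP], set
$$\mathcal I_{\mathcal T}(r)=\langle\nabla r\,\nabla\log r\rangle,\qquad\mathcal A_{\mathcal T}(r,f)=\tfrac12\langle\theta(\nabla f)^2\rangle,\qquad\mathcal A^*_{\mathcal T}(r,e)=\sup_f\Big\{\int ef-\mathcal A_{\mathcal T}(r,f)\Big\}.$$
The gradient flow of $\mathcal I_{\mathcal T}$ is
$$\mathfrak m(K)\,\dot r_K=\sum_Lw_{KL}\theta_{KL}(p_L-p_K),\qquad p_K=\frac1{\mathfrak m(K)}\sum_Lw_{KL}\Big(\log\frac{r_K}{r_L}+1-\frac{r_L}{r_K}\Big).\tag{2.3}$$
Put $\mathcal D_{\mathcal T}(r)=\langle\theta(\nabla p)^2\rangle$. Solutions satisfy $\mathcal A^*_{\mathcal T}(r_t,\dot r_t)=\frac12\mathcal D_{\mathcal T}(r_t)$ and
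$$\mathcal I_{\mathcal T}(r_t)+\int_0^t\mathcal D_{\mathcal T}(r_s)\,ds=\mathcal I_{\mathcal T}(r_0).\tag{2.4}$$
Since $\max r\ge1$ and the graph is connected, a bound on $\mathcal I_{\mathcal T}$ bounds $r$ from below, one edge at a time. Thus (2.3) has a unique global positive solution.

An *admissible mesh* [EGH] has convex cells, and whenever $\Sigma_{KL}=\overline K\cap\overline L$ has positive area, $x_L-x_K$ is nonzero and orthogonal to $\Sigma_{KL}$. Its weights are
$$w_{KL}=S_{KL}\,\frac{\mathscr H^{d-1}(\Sigma_{KL})}{|x_K-x_L|},\qquad S_{KL}\text{ between }\sigma(x_K)\text{ and }\sigma(x_L).$$
On a cubic lattice (2.3) is then the scheme of [MM]. For nonconstant $V$, the masses and weights used there differ from these by factors tending uniformly to 1, which affects none of the proofs below.

## 3. Statement of the results

We write $\mathcal E_N$ for $\mathcal E_{\mathcal T_N}$, and so on.

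### 3.1. Evolutionary Γ-convergence of discrete DLSS equations

**Definition 3.1.** A sequence of networks $\mathcal T_N$ *converges to* $\mathbf E$ if the following hold.

- **(A1)** The largest cell diameter and the largest edge length $|\nabla x|=|x_L-x_K|$ are at most $h_N\to0$. For some $\Lambda$ independent of $N$,
$$\langle|\nabla x|^2\min(g_K,g_L)\rangle\le\Lambda\int g\qquad\text{for all }g\ge0.$$
- **(A2)** Sequences with $\sup_N(\|f_N\|_2^2+\mathcal E_N(f_N))<\infty$ are relatively compact in $L^2$.
- **(A3)** $\mathcal E_N$ Γ-converges to $\mathbf E$ in $L^2$. The forms are extended by $+\infty$ outside $\mathbb R^{\mathcal T_N}$ and $H^1(\Omega)$, respectively.

These conditions involve only the linear problem. We assume them in Sections 3.1 and 3.2.

**Theorem 3.2 (Lower bounds for functionals).** *Let $r_N$ be positive probability densities with $\sup_N\mathcal I_N(r_N)<\infty$ that converge weakly, as measures, to $\rho$.*

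1. *We have $r_N\to\rho$ in $L^1$ and $\liminf\mathcal I_N(r_N)\ge\mathbf I(\rho)$. Every $\rho$ with $\mathbf I(\rho)<\infty$ is the limit of such a sequence with $\mathcal I_N(r_N)\to\mathbf I(\rho)$.*
2. *We have $\liminf\mathcal D_N(r_N)\ge\mathbf D(\rho)$.*
3. *If $e_N\mathfrak m$ converges weakly to a finite signed measure $\eta$ on $\overline\Omega$, then $\liminf\mathcal A_N^*(r_N,e_N)\ge\mathbf A^*(\rho,\eta)$.*

**Theorem 3.3 (Evolutionary Γ-convergence).** *Let $r^N$ solve (2.3) on $\mathcal T_N$. Suppose that $r_0^N\to\rho_0$ weakly and $\sup_N\mathcal I_N(r_0^N)<\infty$.*

1. *The sequence $(r^N)$ is relatively compact for uniform convergence on $[0,T]$ with values in $L^1$.*
2. *Along any subsequence converging to a curve $\rho$, and for every $t$,*
$$\liminf\mathcal I_N(r_t^N)\ge\mathbf I(\rho_t),\qquad\liminf\int_0^t\mathcal D_N(r^N_s)\,ds\ge\int_0^t\mathbf D(\rho_s)\,ds,$$
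$$\liminf\int_0^t\mathcal A_N^*(r^N_s,\dot r^N_s)\,ds\ge\int_0^t\mathbf A^*(\rho_s,\dot\rho_s)\,ds.$$
3. *Every such $\rho$ solves the DLSS equation. If $\mathcal I_N(r_0^N)\to\mathbf I(\rho_0)$, it also satisfies the EDI (2.2).*

### 3.2. Convergence of slopes and fluxes

Write $f_N\rightharpoonup f$ if $f_N\to f$ in $L^2$ and $\sup_N\mathcal E_N(f_N)<\infty$. Write $f_N\Rightarrow f$ if moreover $\mathcal E_N(f_N)\to\mathbf E(f)$.

**Proposition 3.4 (Test functions).** *For every Lipschitz $\varphi$ there are $\varphi_N\Rightarrow\varphi$, converging uniformly, and constants $C$ and $\delta_N\to0$, such that*
$$\langle\overline{z^2}\,(\nabla\varphi_N)^2\rangle\le C\|z\|_2^2+\delta_N\mathcal E_N(z)\qquad\text{for all }z\in\mathbb R^{\mathcal T_N}.\tag{3.1}$$
*If $0\le u_N\rightharpoonup u$, then*
$$\limsup\,\langle\overline{u_N^2}\,(\nabla\varphi_N)^2\rangle\le\int u^2\,\Gamma(\varphi).\tag{3.2}$$

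We call $(\varphi_N)$ the *test sequence* of $\varphi$. The core of the paper is the following result.

**Theorem 3.5 (Slopes and fluxes).** *Let $r_N\to\rho$ weakly, with $\sup_N(\mathcal I_N(r_N)+\mathcal D_N(r_N))<\infty$. Then $\rho$ is regular, $\mathbf D(\rho)\le\liminf\mathcal D_N(r_N)$, and for every test sequence*
$$\langle\theta_N\nabla p_N\nabla\varphi_N\rangle\to\int\rho\,\Gamma(p,\varphi).$$

### 3.3. Finite volumes and homogenisation

**Proposition 3.6.** *Let $V\in C(\overline\Omega)$ and $\mathbb A=\mathrm{Id}$. Every sequence of admissible meshes of vanishing size converges to $\mathbf E$.*

**Theorem 3.7 (Convex domains).** *Let $\Omega$ be convex, $V\in C^2(\overline\Omega)$ and $\mathbb A=\mathrm{Id}$. Every solution $\rho=u^2$ in the sense of Definition 2.2 satisfies $u\in L^4(0,T;H^2)$ and the usual weak formulation*
$$\frac d{dt}\int\rho\varphi=-4\int\Delta_{\mathfrak m}u\,\big(u\,\Delta_{\mathfrak m}\varphi+2\nabla u\cdot\nabla\varphi\big)$$
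*for Lipschitz $\varphi$ with $\Delta_{\mathfrak m}\varphi\in L^\infty$. For two solutions $u^2$ and $v^2$, the distance $\|u_t-v_t\|_2$ is nonincreasing. In particular, solutions are unique.*

Combining these results gives the convergence of the Maas–Matthes scheme.

**Corollary 3.8.** *Let $\Omega\subset\mathbb R^d$ be bounded and convex, with $d\geq1$ and $V\in C^2(\overline\Omega)$. Take any admissible meshes of vanishing size, and initial data as in Theorem 3.3. Then the whole sequence satisfies*
$$\sup_{t\le T}\big\|\sqrt{r^N_t}-\sqrt{\rho_t}\big\|_2\to0,$$
*where $\rho$ is the unique solution starting from $\rho_0$.*

**Example 3.9 (Random conductances).** Divide $(0,1)^d$ into cubes of side $1/N$. Multiply the finite-volume weights by stationary ergodic conductances that are bounded above and below. Conditions (A1) and (A2) follow by comparison with the uniform mesh. By linear homogenisation theory, (A3) holds almost surely with a constant matrix $\mathbb A_{\rm hom}$; see e.g. [NSS]. Theorem 3.7 applies after a linear change of variables. Hence the discrete flows converge almost surely to the solution of the DLSS equation with matrix $\mathbb A_{\rm hom}$.

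We obtain no rate of convergence, and we do not claim that the limit satisfies the energy identity.

### 3.4. Related work

*Second-order equations.* Evolutionary Γ-convergence of finite-volume schemes was proved in [DL, FMP, HST], under regularity assumptions on the meshes. Periodic homogenisation of the linear equation is treated in [GY].

*Discretisations of the DLSS equation.* Convergence is known in one dimension for a Lagrangian scheme [MO] and for schemes based on diffusive transport [MRSS, MiSS]. The paper [MM] treats long-time behaviour on the cubic lattice.

*The continuous equation.* Weak solutions were constructed in [GST, JM], and Lemma 7.1 is a form of the Bochner estimate used there. Fischer [Fi] proved uniqueness in a regularity class for $d\le3$ and periodic boundary conditions. Matthes, Savaré and Schlichting [MSS] constructed a Hellinger contraction semigroup on convex domains. These results do not directly cover our limits, so Section 7.2 proves the uniqueness we need. It follows [MSS] in using the equation for $\sqrt\rho$ and the quantity $\int(\Delta u)^2/u$.

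*Tools.* Section 5 uses classical ideas on energy measures [Mo], oscillating test functions and discrete gradients [EGH]. The truncations in Section 6 are in the spirit of [BM].

**Notation.** We write $t^\pm=\max(\pm t,0)$, and $a\lesssim b$ if $a\le Cb$ with $C$ independent of $N$ and of the truncation parameters.

## 4. Proof of the main result

### 4.1. Lower bounds for the functionals

*Proof of Theorem 3.2.* Put $u_N=\sqrt{r_N}$. On every edge,
$$\nabla r_N\,\nabla\log r_N\ge4(\nabla u_N)^2.\tag{4.1}$$
By (A2), $u_N\rightharpoonup\sqrt\rho$, and (A3) gives the inequality in (1).

Next let $\varphi>0$ be Lipschitz on $\overline\Omega$ with $\|\varphi\|_2=1$, and set $r_N=\varphi_N^2/\|\varphi_N\|_2^2$. The ratios $r_{N,L}/r_{N,K}$ tend to 1 uniformly over edges. Hence $\mathcal I_N(r_N)=(4+o(1))\mathcal E_N(\varphi_N)\to\mathbf I(\varphi^2)$. Density and a diagonal argument complete (1).

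Part (2) is contained in Theorem 3.5. For (3), uniform convergence of $\varphi_N$ and (3.2) give
$$\liminf\mathcal A_N^*(r_N,e_N)\ge\liminf\Big(\int e_N\varphi_N-\tfrac12\langle\bar r_N(\nabla\varphi_N)^2\rangle\Big)\ge\eta(\varphi)-\mathbf A(\rho,\varphi).\qquad\square$$

### 4.2. Compactness

*Proof of Theorem 3.3(1).* By (2.4), the quantities $\mathcal I_N(r_t^N)$ and $\int_0^TD_N(t)\,dt$ are uniformly bounded, where $D_N(t)=\mathcal D_N(r^N_t)$. Fix a test sequence, and let $j_N(t)=\langle\theta\nabla p\nabla\varphi_N\rangle$, evaluated at $r_t^N$. By (2.3), Cauchy–Schwarz and (3.1),
$$\int r_t^N\varphi_N-\int r_0^N\varphi_N=-\int_0^tj_N\,ds,\qquad|j_N|\le C_\varphi\sqrt{D_N}.\tag{4.2}$$
Apply the Arzelà–Ascoli theorem for countably many $\varphi$, dense in $C(\overline\Omega)$. Along a subsequence, each function $t\mapsto\int r_t^N\varphi$ converges uniformly to a continuous limit.

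If $t_N\to t$, then $(r^N_{t_N})$ is relatively compact in $L^1$ by (A2). All its limit points coincide with one density $\rho_t$, which depends only on $t$. This implies that $\rho$ is continuous in $L^1$ and that the convergence is uniform. $\square$

### 4.3. Passage to the limit

*Proof of Theorem 3.3(2) and (3).* The first two inequalities follow from Theorem 3.2 and Fatou's lemma. There is no difficulty with measurability: $t\mapsto\sqrt{\rho_t}$ is weakly continuous in $H^1$, so the objects in Definition 2.1 are measurable in $t$ by Pettis' theorem.

Put $j(t)=\int\rho_t\Gamma(p_t,\varphi)$, which belongs to $L^2(0,T)$. Theorem 3.5, applied to subsequences, shows that for every $M$
$$(j_N-j)\,\mathbf 1_{\{D_N\le M\}}\to0\quad\text{a.e. in }(0,T).$$
By dominated convergence this also holds in $L^1(0,T)$. The set $\{D_N>M\}$ has measure $\lesssim1/M$, and $j_N-j$ is bounded in $L^2(0,T)$. Thus $\limsup\|j_N-j\|_{L^1}\lesssim M^{-1/2}$ for every $M$, and (4.2) passes to the limit. This proves (2.1).

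By (2.1) and Young's inequality, $\mathbf A^*(\rho_t,\dot\rho_t)\le\frac12\mathbf D(\rho_t)$. Since $\mathcal A^*_N(r^N_t,\dot r^N_t)=\frac12D_N(t)$, the third inequality follows from the second. Finally, (2.2) follows from (2.4). $\square$

## 5. A calculus for converging Dirichlet forms

### 5.1. Convergence of weighted energies

Apply the liminf inequality in (A3) to $f_N+tg_N$ and let $t\to0^\pm$. This gives
$$f_N\Rightarrow f,\quad g_N\rightharpoonup g\quad\Longrightarrow\quad\mathcal E_N(f_N,g_N)\to\mathbf E(f,g).\tag{5.1}$$
In particular, $\Rightarrow$ is preserved by linear combinations. By truncation, every $f\in H^1\cap L^\infty$ has a uniformly bounded sequence $f_N\Rightarrow f$.

**Lemma 5.1.** *Let $f_N\Rightarrow f$, $g_N\rightharpoonup g$ and $k_N\rightharpoonup k$ be bounded in $L^\infty$. On each edge let $c_N$ lie between $g_{N,K}$ and $g_{N,L}$. Then*
$$\langle c_N\nabla f_N\nabla k_N\rangle\to\int g\,\Gamma(f,k).$$
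*If $c_N\ge0$, then $\liminf\langle c_N(\nabla k_N)^2\rangle\ge\int g\,\Gamma(k)$.*

*Proof.* Suppose $|f_N|\le M$. On $[-M,M]$ let $\Phi(t)=t^2/(2M)$, and choose $\Psi$ with $\Phi'^2+\Psi'^2=1$. The curve $(\Phi,\Psi)$ is 1-Lipschitz, so
$$\mathcal E_N(\Phi(f_N))+\mathcal E_N(\Psi(f_N))\le\mathcal E_N(f_N)\to\mathbf E(f)=\mathbf E(\Phi(f))+\mathbf E(\Psi(f)).$$
Both terms on the left satisfy the liminf inequality, so both converge. Hence $f_N^2\Rightarrow f^2$.

The product rule $\nabla(fg)=\bar f\nabla g+\bar g\nabla f$ and (5.1) now give
$$\langle\bar g_N(\nabla f_N)^2\rangle=\mathcal E_N(f_N,g_Nf_N)-\tfrac12\mathcal E_N(f_N^2,g_N)\to\int g\,\Gamma(f).\tag{5.2}$$
Take $g_N=f_N^2$ here. Since $\overline{f^2}=\bar f^2+\frac14(\nabla f)^2$ and $\langle\bar f_N^2(\nabla f_N)^2\rangle=\frac14\mathcal E_N(f_N^2)\to\int f^2\Gamma(f)$, we obtain
$$\langle(\nabla f_N)^4\rangle\to0.\tag{5.3}$$

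Choose uniformly bounded $b_N\Rightarrow g$. We have $(c_N-\bar b_N)^2\le4\overline{(g_N-b_N)^2}+(\nabla b_N)^2$. Thus $\langle(c_N-\bar b_N)^2(\nabla f_N)^2\rangle\to0$, by (5.2) and by (5.3) for $f_N$ and $b_N$. We may therefore replace $c_N$ by $\bar b_N$. By (5.1) and the polarised form of (5.2),
$$\langle\bar b_N\nabla f_N\nabla k_N\rangle=\mathcal E_N(f_N,b_Nk_N)-\langle\bar k_N\nabla f_N\nabla b_N\rangle\to\int g\,\Gamma(f,k).$$
For the last assertion, use $(\nabla k_N)^2\ge2\nabla f_N\nabla k_N-(\nabla f_N)^2$ with $f_N\Rightarrow k$. $\square$

### 5.2. Construction of test sequences

*Proof of Proposition 3.4.* We have $\max(z_K^2,z_L^2)\le2\min(z_K^2,z_L^2)+2(\nabla z)^2$. Hence (A1) gives
$$\langle\overline{z^2}\,|\nabla x|^2\rangle\lesssim\|z\|_2^2+h_N^2\mathcal E_N(z).\tag{5.4}$$
Let $\varphi^0_N(K)=\varphi(x_K)$, so that $|\nabla\varphi_N^0|\lesssim|\nabla x|$. Choose $f_N\Rightarrow\varphi$, and put $y_N=f_N-\varphi_N^0\rightharpoonup0$.

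Fix $\varepsilon>0$ and let $s_N=\operatorname{sign}(y_N)(|y_N|-\varepsilon)^+\rightharpoonup0$. Then
$$\mathcal E_N(s_N)\le\mathcal E_N(y_N,s_N)=\mathcal E_N(f_N,s_N)-\mathcal E_N(\varphi^0_N,s_N).$$
The first term on the right tends to zero by (5.1). If $\nabla s_N\ne0$ on an edge, then $\overline{y_N^2}\ge\varepsilon^2/2$ there. So the second term is $\lesssim\varepsilon^{-1}\langle\overline{y_N^2}|\nabla x|^2\rangle^{1/2}$, which tends to zero by (5.4). Thus $f_N-s_N\Rightarrow\varphi$, and $|f_N-s_N-\varphi_N^0|\le\varepsilon$.

Let $\varphi_N$ minimise $\mathcal E_N$ subject to $|\varphi_N-\varphi_N^0|\le\varepsilon_N$. By the above, $\varphi_N\Rightarrow\varphi$ if $\varepsilon_N\to0$ slowly enough.

Put $v=\varphi_N-\varphi_N^0$. For small $t>0$, the function $\varphi_N-tz^2v$ satisfies the constraint. Hence $\mathcal E_N(\varphi_N,z^2v)\le0$. With $X^2=\langle\overline{z^2}(\nabla\varphi_N)^2\rangle$, the product rule and Cauchy–Schwarz give
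$$X^2\le X\langle\overline{z^2}(\nabla\varphi_N^0)^2\rangle^{1/2}+2\varepsilon_NX\,\mathcal E_N(z)^{1/2}.$$
Together with (5.4), this proves (3.1).

For (3.2), use $u_N^2\le\min(u_N,M)^2+4\big((u_N-M/2)^+\big)^2$. Apply (5.2) to the first term and (3.1) to the second, and let $M\to\infty$. $\square$

### 5.3. Admissible meshes

*Proof of Proposition 3.6.* The cones with apex $x_K$ over the faces $\Sigma_{KL}$ lie in $\overline K$ and have disjoint interiors. The two cones over $\Sigma_{KL}$ have total volume $\mathscr H^{d-1}(\Sigma_{KL})|x_K-x_L|/d$. This proves (A1).

A piecewise constant function has total variation $|Df|(\Omega)\lesssim\langle|\nabla x||\nabla f|\rangle$. By (5.4),
$$|D(f^2)|(\Omega)\lesssim\|f\|_2^2+\mathcal E_N(f).$$
Apply this to $f_N^\pm$. The compact embedding of $BV$ into $L^1$ gives (A2).

Now let $f_N\to f$ in $L^2$ with bounded energy. For $0\le g\in C(\overline\Omega)$, (A1) and Cauchy–Schwarz yield
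$$\limsup\int g\,d|Df_N|\lesssim\|g\|_2\,\sup_N\mathcal E_N(f_N)^{1/2}.$$
Hence $f\in H^1$, and $Df_N$ does not concentrate at $\partial\Omega$. Therefore $\int\xi\cdot dDf_N\to\int\xi\cdot\nabla f\,dx$ for all $\xi\in C(\overline\Omega;\mathbb R^d)$.

Let $\varphi$ be smooth and $\varphi^0_N(K)=\varphi(x_K)$. The vector $\nabla x/|\nabla x|$ is the unit normal of $\Sigma_{KL}$ pointing into $L$. Consequently,
$$\mathcal E_N(\varphi_N^0,f_N)=\int\sigma\nabla\varphi\cdot dDf_N+o(1)\to\mathbf E(\varphi,f).$$
Taking $f_N=\varphi^0_N$ gives recovery sequences for smooth functions, and hence for all of $H^1$ by density. The liminf inequality follows from $\mathcal E_N(f_N)\ge2\mathcal E_N(\varphi_N^0,f_N)-\mathcal E_N(\varphi_N^0)$, on letting $\varphi\to f$ in $H^1$. $\square$

## 6. Convergence of slopes and fluxes

### 6.1. Two discrete identities

Given $r=u^2>0$, orient each edge so that $r_K\le r_L$, and put $s=\log(r_L/r_K)\ge0$. Define
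$$\alpha(s)=(1-e^{-s/2})\big(2\sinh(s/2)-s\big),\qquad\gamma(s)=\int_0^s(1-e^{-t/2})^2dt.$$

**Lemma 6.1.** *For all $g,\psi\in\mathbb R^{\mathcal T}$,*
$$\int rpg=\langle\theta s^2g_L+(\theta+r_K)\,s\,\nabla g\rangle,\tag{6.1}$$
$$\int up\psi=4\mathcal E_{\mathcal T}(u,\psi)+\langle u_L\big(\gamma(s)\nabla\psi-\alpha(s)\psi_K\big)\rangle.\tag{6.2}$$

*Proof.* An edge contributes $w_{KL}(1-s-e^s)$ to $\mathfrak m(K)p_K$, and $w_{KL}(1+s-e^{-s})$ to $\mathfrak m(L)p_L$. For (6.1), multiply these factors by $r_K$ and $r_L$. This gives $-(\theta+r_K)s$ and $(\theta+r_L)s$, whose sum is $\theta s^2$. For (6.2), use $u_K=e^{-s/2}u_L$ and
$$e^{-s/2}(1-s-e^s)+(1+s-e^{-s})=-\alpha(s),\qquad1+s-e^{-s}=4(1-e^{-s/2})+\gamma(s).\qquad\square$$

Since $r_K\le\theta$ and $\langle\theta s^2\rangle=\mathcal I_{\mathcal T}(r)$, identity (6.1) implies
$$\int rpg\ge\langle\theta s^2g_L\rangle-2\,\mathcal I_{\mathcal T}(r)^{1/2}\langle\theta(\nabla g)^2\rangle^{1/2}.\tag{6.3}$$
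Taking $g=1$ in (6.1) and $g=p^-$ in (6.3), we find
$$\int rp=\mathcal I_{\mathcal T}(r),\qquad\int r(p^-)^2\le2\sqrt{\mathcal I_{\mathcal T}(r)\,\mathcal D_{\mathcal T}(r)}.\tag{6.4}$$

### 6.2. Proof of Theorem 3.5

The limits in the statement depend only on $\rho$, so we may pass to subsequences freely. By (4.1) and (A2), $u_N\rightharpoonup u=\sqrt\rho$, and we may assume convergence a.e. By (6.4), $\int r_N|p_N|$ and $\|u_Np_N^-\|_2$ are bounded.

**Step 1. The limit of $p_N$.** Let $F\in\mathfrak F$ vanish on $[0,\delta]\times\mathbb R$. On an edge with $u_K\le\delta$ we have $F(u_K,p_K)=0=F(u_K,p_L)$, so $|\nabla F(u,p)|\le\operatorname{Lip}(F)|\nabla u|$. On every other edge $\theta\ge\delta^2$. Hence
$$\mathcal E_N(F(u_N,p_N))\le C_F\big(\mathcal E_N(u_N)+\mathcal D_N(r_N)\big).$$
Let $\zeta_j(t)=\min((jt-1)^+,1)$, and apply (A2) to $\zeta_j(u_N)\arctan p_N$ for all $j$. Along a subsequence, $p_N$ converges a.e. on $\{u>0\}$ to a function $p$ with values in $[-\infty,\infty]$. Set $p=0$ on $\{u=0\}$. By Fatou's lemma $\rho p\in L^1$, so $p$ is finite a.e. Consequently,
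$$F(u_N,p_N)\rightharpoonup F(u,p)\in H^1\qquad\text{for all }F\in\mathfrak F.\tag{6.5}$$
We may also assume that $u_Np_N^-$ converges weakly in $L^2$ to some $\omega\ge0$. Then $\omega=up^-$ on $\{u>0\}$, but $\omega$ need not vanish on $\{u=0\}$.

**Step 2. An inequality for the energy.** We claim that
$$\int\rho p\ge4\mathbf E(u).\tag{6.6}$$
Let $\chi_k$ equal 1 on $(-\infty,k]$, equal 0 on $[2k,\infty)$, and be affine in between. By (6.3) and (4.1),
$$\int r_Np_N\chi_k(p_N)\ge4\langle c_N(\nabla\min(u_N,M))^2\rangle-C/k,$$
where $c_N$ is the smaller of the two endpoint values of $\zeta_j(u_N)\chi_k(p_N)$.

The integrand on the left is at most $2kr_N$, and $r_N\to\rho$ in $L^1$. Apply the reverse Fatou lemma on the left and Lemma 5.1 on the right:
$$\int\rho p\,\chi_k(p)\ge4\int\zeta_j(u)\chi_k(p)\,\Gamma(\min(u,M))-C/k.$$
Letting $j,M,k\to\infty$ gives (6.6).

**Step 3. The limit is a supersolution.** As $s\to0$ we have $\alpha\sim s^4/48$ and $\gamma\sim s^3/12$. As $s\to\infty$ we have $\alpha\sim e^{s/2}$ and $\gamma\sim s$. Since $\alpha>0$ on $(0,\infty)$, it follows that $\gamma\lesssim\alpha^{3/4}$.

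Let $\psi$ be Lipschitz with $\inf\psi>0$, and let $\psi_N$ be its test sequence. For large $N$, Young's inequality gives $\gamma|\nabla\psi_N|-\alpha\psi_{N,K}\le C_\psi(\nabla\psi_N)^4$. By (6.2),
$$\int u_Np_N\psi_N\le4\mathcal E_N(u_N,\psi_N)+C_\psi\max|\nabla\psi_N|^2\,\big\langle(1+2\overline{u_N^2})(\nabla\psi_N)^2\big\rangle.$$
The last term tends to zero by (3.1), because $\psi_N$ converges uniformly and the edges are short.

Put $q=up^+-\omega$. Fatou's lemma and (5.1) give $\int q\psi\le4\mathbf E(u,\psi)$. The choice $\psi=1$ shows that $q\in L^1$. By approximation,
$$\nu(\psi):=4\mathbf E(u,\psi)-\int q\psi$$
is a positive linear functional on $H^1\cap L^\infty$.

**Step 4. Identification of $p$.** The numbers $\nu(\min(u,M))$ are nonnegative and nondecreasing in $M$. They converge to $4\mathbf E(u)-\int\rho p$, which is nonpositive by (6.6). Hence they all vanish.

Let $0\le\psi\in H^1\cap L^\infty$ and $\eta_\delta=(1-u/\delta)^+$. Since $0\le\psi(1-\eta_\delta)\le\|\psi\|_\infty\min(u,\delta)/\delta$, we get
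$$\nu(\psi)=\nu(\psi\eta_\delta)=4\int\eta_\delta\Gamma(u,\psi)-\frac4\delta\int_{\{u<\delta\}}\psi\,\Gamma(u)-\int q\psi\eta_\delta.$$
Drop the middle term and let $\delta\to0$. As $\nabla u=0$ a.e. on $\{u=0\}$, this yields
$$0\le\nu(\psi)\le\int_{\{u=0\}}\omega\psi.$$
Thus $\nu$ is represented by a function $\nu$ with $0\le\nu\le\omega\mathbf 1_{\{u=0\}}$, and $-4\Delta_{\mathfrak m}u=q+\nu\in L^1$. This function equals $pu$ on $\{u>0\}$ and is bounded below by $-\omega\in L^2$. So $p$ is the function in Definition 2.1, and $\rho$ is regular by (6.5).

**Step 5. The slope and the flux.** Choose $G\in\mathfrak F$ with compact support and $0\le G(s,t)\le s^2$. Choose $F\in\mathfrak F$ with $F(s,t)=t$ on $\operatorname{supp}G$. Let $k_N=F(u_N,p_N)$, and let $c_N$ be the smaller endpoint value of $G(u_N,p_N)$. Then $0\le c_N\le\theta_N$, and $\nabla k_N=\nabla p_N$ wherever $c_N>0$. Lemma 5.1 gives
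$$\liminf\mathcal D_N(r_N)\ge\int G(u,p)\,\Gamma(p),\qquad\langle c_N\nabla p_N\nabla\varphi_N\rangle\to\int G(u,p)\,\Gamma(p,\varphi).$$
By Cauchy–Schwarz, (3.2) and Lemma 5.1,
$$\limsup\big|\langle(\theta_N-c_N)\nabla p_N\nabla\varphi_N\rangle\big|^2\lesssim\limsup\langle(\bar r_N-c_N)(\nabla\varphi_N)^2\rangle\le\int\big(\rho-G(u,p)\big)\Gamma(\varphi).$$
Letting $G(s,t)\uparrow s^2$ proves both assertions. $\square$

## 7. Regularity and characterisation of the limit

We now prove Theorem 3.7. Write $\Delta=\Delta_{\mathfrak m}$, and let
$$\mathsf D=\{f\in H^1:\Delta f\in L^2\},\qquad\mathsf T=\{\psi\in\mathsf D\text{ Lipschitz}:\Delta\psi\in L^\infty\}.$$
We use three known facts. The first two are standard consequences of the convexity of $\Omega$ and the bound on $D^2V$ [Gr, AGS, Sa, Gi].

- **(F1)** $\mathsf D\subset H^2$, and $\|D^2f\|_2^2\le\|\Delta f\|_2^2+C\mathbf E(f)$ for $f\in\mathsf D$.
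- **(F2)** The semigroup $H_\tau=e^{\tau\Delta}$ has a symmetric nonnegative kernel and satisfies $|\nabla H_\tau f|\le e^{C\tau}H_\tau|\nabla f|$. For $\tau>0$ it maps $L^1$ boundedly into $\mathsf T$.
- **(F3)** If the distributional Laplacian of $u$ is locally integrable, it vanishes a.e. on $\{u=0\}$ [APR, Theorem 1.1]. The same then holds for $\Delta_{\mathfrak m}u$ when $u\in H^1$.

Throughout, $0/0=0$.

### 7.1. Sobolev regularity

**Lemma 7.1.** *For $0\le f\in\mathsf D$ put $y_f=|\nabla f|^2/f$ and $q_f=\Delta f+y_f$. Then $\|y_f\|_2\lesssim\|\Delta f\|_2+\|D^2f\|_2$, and for some $c>0$,*
$$c\big(\|D^2f\|_2^2+\|y_f\|_2^2\big)\le\int q_f\Delta f+C\mathbf E(f).$$

*Proof.* By approximation with $f+\varepsilon$, we may assume that $f$ is bounded below by a positive constant. Test $\Delta f$ with $\min(|\nabla f|^2,M)/f$, apply Cauchy–Schwarz, and let $M\to\infty$. This gives the first bound, and the identity
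$$\int y_f\Delta f+2\int\frac{D^2f(\nabla f,\nabla f)}f=\int y_f^2.$$
Let $S=D^2f-\nabla f\otimes\nabla f/f$. By this identity and (F1),
$$\|S\|_2^2=\|D^2f\|_2^2+\int y_f\Delta f\le\int q_f\Delta f+C\mathbf E(f).$$
The same identity can be rewritten as
$$2\int y_f^2=-\int\Big(y_f\,(\operatorname{tr}S-\nabla V\cdot\nabla f)+\frac{2S(\nabla f,\nabla f)}f\Big).$$
Hence $\|y_f\|_2^2\lesssim\|S\|_2^2+\mathbf E(f)$, and the lemma follows. $\square$

**Proposition 7.2.** *If $\mathbf D(\rho)<\infty$, then $u=\sqrt\rho\in\mathsf D$ and*
$$\|D^2u\|_2^2\lesssim\mathbf I(\rho)+\sqrt{\mathbf I(\rho)\mathbf D(\rho)}.$$
*If $g\in\mathsf D$, and $u\nabla g$, $u\Delta g$ and $\nabla u\cdot\nabla g$ belong to $L^2$, then*
$$\int\rho\nabla p\cdot\nabla g=4\int\Delta u\,(u\Delta g+2\nabla u\cdot\nabla g).\tag{7.1}$$

*Proof.* Put $\mu=p/4$ and $\mu_k=\min(\mu,k)$. By (F3), $-\Delta u=\mu u$ a.e., and $\mu^-u\in L^2$. Testing with $\min(u,M)$ shows that $\mu u^2\in L^1$ and $\int\mu u^2=\mathbf E(u)$.

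*Truncating the potential.* Schauder's fixed point theorem in $L^2$ gives $v=v_k\in\mathsf D$ with
$$v-\Delta v=u+\mu_k\min(v^+,u),$$
since the right side is dominated by $(1+k+\mu^-)u\in L^2$. Testing with $v^-$ shows that $v\ge0$. On $\{v>u\}$ we have $(1-\Delta)(v-u)=(\mu_k-\mu)u\le0$. Testing with $\min((v-u)^+,1)$ therefore shows that $v\le u$. Thus
$$-\Delta v=u-v+\mu_kv,\qquad0\le v\le u.$$
Test this equation with $u$, and the equation for $u$ with truncations of $v$. Subtracting, we obtain
$$\|u-v\|_2^2\le\int u(u-v)=\int(\mu-k)^+uv\le\int(\mu-k)^+u^2\to0\qquad(k\to\infty).$$
Consequently $\mathbf E(v)=\int(u-v)v+\int\mu_kv^2\to\mathbf E(u)$.

*The Bochner estimate.* Let $g=\zeta_j(u)\max(\mu_k,-l)\in H^1\cap L^\infty$. Since $v\le u$,
$$|v\nabla g|\le u|\nabla\mu|+2(k+l)|\nabla u|\,\mathbf 1_{\{0<u<2/j\}}.$$
Hence $gv\in H^1$ and $-\int g\,vq_v=\int v\nabla v\cdot\nabla g$. Letting $j\to\infty$ and then $l\to\infty$ gives $-\int\mu_kvq_v\le\sqrt{\mathbf E(v)\mathbf D(\rho)}$. Therefore
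$$\int q_v\Delta v\le\|q_v\|_2\|u-v\|_2+\sqrt{\mathbf E(v)\mathbf D(\rho)}.$$
Lemma 7.1 and Young's inequality yield $\|D^2v\|_2^2\lesssim\|u-v\|_2^2+\mathbf E(v)+\sqrt{\mathbf E(v)\mathbf D(\rho)}$. Letting $k\to\infty$ proves the first assertion.

*Integration by parts.* Test $\Delta g$ with $u^2\chi(u)\max(-k,\min(p,k))\in H^1$, where $\chi\in C_c^\infty(0,\infty)$. Let $\chi\uparrow1$ with $|s\chi'(s)|$ uniformly bounded, and then let $k\to\infty$. The term containing $\chi'$ is dominated by $Ck|\nabla u||u\nabla g|$ and vanishes in the first limit. The other terms converge to (7.1), since $pu=-4\Delta u\in L^2$. $\square$

This proves the regularity and the weak formulation in Theorem 3.7.

### 7.2. Uniqueness

Let $\rho=u^2$ be a solution and put $y=y_u$. By Section 7.1, $D^2u$, $\Delta u$ and $y$ belong to $L^2((0,T)\times\Omega)$. Time derivatives below are understood in integrated form.

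**Step 1. Renormalisation.** Let $\psi\in\mathsf T$, and let $\beta$ be smooth with $\beta''\in C_c^\infty(0,\infty)$. Put $\rho^\tau=H_\tau\rho$ and $g_\tau=\beta'(\rho^\tau)\psi$. By (2.1) and (F2),
$$\frac d{dt}\int\beta(\rho^\tau)\psi=-\int\rho\nabla p\cdot\nabla H_\tau g_\tau.$$
For $\tau\le1$, (F2) gives $|\nabla\rho^\tau|^2\lesssim\rho^\tau H_\tau|\nabla u|^2$. Hence
$$\int(1+\rho)|\nabla H_\tau g_\tau|^2\lesssim\int(1+\rho^\tau)|\nabla g_\tau|^2\le C_{\beta,\psi}(1+\mathbf E(u)).$$
So $u\nabla H_\tau g_\tau$ converges weakly in $L^2$ to $u\nabla g$, where $g=\beta'(\rho)\psi$. We can thus let $\tau\to0$, and then apply (7.1) to $g$.

Given $n\in C_c^\infty(0,\infty)$, define $B$ by $B(0)=0$ and $B'(s)=s\int_s^\infty n(t)\,dt/t$. Then $B'/s-B''=n$ and $-sB'''=(sn)'$. With $\beta(s^2)=B(s)$, and with all functions evaluated at $u$, we obtain
$$\frac12\frac d{dt}\int B\psi=\int\Delta u\,\Big(\psi\big(n\Delta u+(sn)'y\big)-B'\Delta\psi-2B''\nabla u\cdot\nabla\psi\Big).\tag{7.2}$$
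For $\delta,\eta>0$, this identity extends to
$$n(s)=(s^\eta+\delta)^{-1/\eta}\le1/s.$$
Indeed, multiply $n$ by cutoffs $\chi$ as above. For fixed $\delta$ and $\eta$, the functions $n$, $(sn)'$, $B'$ and $\sqrt s\,B''$ stay bounded, so dominated convergence applies.

**Step 2. Integrability near the vacuum.** Put
$$a=\frac{\delta}{s^\eta+\delta},\qquad b=1-a,\qquad\lambda=\frac{2a}{1+a}\in[a,1].$$
Then $sn'=-bn$, $(sn)'=an$ and $sa'=-\eta ab$. The function $\Phi(s)=2s\sqrt{\lambda n}/(1+a)$ therefore satisfies, uniformly in $s$ and $\delta$,
$$\frac{s\Phi'}\Phi=\frac{1+a}2+O(\eta),\qquad\Phi'=\sqrt{\lambda n}\,(1+O(\eta)),\qquad s\Phi''=\sqrt{\lambda n}\,\Big(-\frac b2+O(\eta)\Big).$$
Let $f=\Phi(u)\in\mathsf D$ and $Z=|D^2u|+y+|\nabla u|$. Then
$$\Delta f=\sqrt{\lambda n}\,\big(\Delta u-\tfrac b2y+O(\eta)Z\big),\qquad q_f=\sqrt{\lambda n}\,\big(\Delta u+ay+O(\eta)Z\big).$$
Moreover $|D^2f|+y_f+|\nabla f|\gtrsim\sqrt{\lambda n}\,Z$ and $\mathbf E(f)\lesssim\int y$. Fix $\eta$ small, independently of $\delta$. Lemma 7.1 gives
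$$\int\lambda n\,(\Delta u+ay)\big(\Delta u-\tfrac b2y\big)\ge c\int\lambda nZ^2-C\int y.$$
Since $\Delta u=\lambda(\Delta u-\frac b2y)+(1-\lambda)(\Delta u+ay)$, it follows that
$$\int n\,\Delta u\,(\Delta u+ay)+C\int y\ge c\int\lambda nZ^2+\int(1-\lambda)n(\Delta u+ay)^2\gtrsim\int n(\Delta u)^2.$$
The last step uses $|\Delta u|\lesssim Z$ and $a\le\lambda$.

Now take $\psi=1$ in (7.2) and note that $0\le B(s)\le s$. Letting $\delta\to0$ shows that $(\Delta u)^2/u\in L^1((0,T)\times\Omega)$.

Next apply Lemma 7.1 to $f=\sqrt{u+\varepsilon}$, for which $q_f=\Delta u/(2f)$. By Young's inequality, $\|y_f\|_2^2\lesssim\|q_f\|_2^2+\mathbf E(f)$. Letting $\varepsilon\to0$ shows that $y^2/u\in L^1((0,T)\times\Omega)$ as well.

**Step 3. Contraction.** As $\delta\to0$, we have $n\to1/s$, $B\to s$, $B'\to1$, $B''\to0$ and $(sn)'\to0$ for $s>0$. The functions $n$, $|B''|$ and $(sn)'$ are bounded by $1/s$, and $B'\le1$. By Step 2 and dominated convergence, (7.2) becomes
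$$\frac12\frac d{dt}\int u\psi=\int\Big(\psi\,\frac{(\Delta u)^2}u-\Delta u\,\Delta\psi\Big)\qquad(\psi\in\mathsf T).$$
Let $v^2$ be a second solution, and let $k$ be the kernel of $H_{2\tau}$. By (F2), $H_\tau u_t$ and $H_\tau v_t$ are absolutely continuous in $L^2$, and
$$\frac12\frac d{dt}\int H_\tau u\,H_\tau v=\iint k(x,x')\Big[\frac{(\Delta u)^2}{u}(x)\,v(x')+u(x)\,\frac{(\Delta v)^2}{v}(x')-2\Delta u(x)\Delta v(x')\Big].$$
The bracket is nonnegative by the arithmetic–geometric mean inequality, since $\Delta u$ and $\Delta v$ vanish on the respective vacuum sets. Letting $\tau\to0$ shows that $\int u_tv_t$ is nondecreasing. As $\|u_t\|_2=\|v_t\|_2=1$, this proves Theorem 3.7. $\square$

Corollary 3.8 follows from Proposition 3.6, Theorems 3.3 and 3.7, and the inequality $\|\sqrt r-\sqrt\rho\|_2^2\le\|r-\rho\|_1$.
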